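\documentclass[11pt, a4paper, oneside, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, array}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\renewcommand{\arraystretch}{1.25}
\title{A short proof of rigidity for certain GIETs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of P.~Berk and F.~Trujillo \cite{BT} on generalized interval exchange transformations (GIETs). It asserts that two GIETs are $C^1$ conjugated if they have the same typical combinatorial rotation number and the same boundary, and their renormalizations approach affine maps with central log-slope exponentially fast.

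We obtain the conjugacy as a limit of explicit maps that match the Rokhlin towers of the two GIETs. The argument needs no affine model, no theorem on wandering intervals and no Gottschalk--Hedlund theorem, and it applies to maps of class $C^1$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{generalized interval exchange transformation} (GIET) cuts an interval into finitely many pieces and reassembles them, moving each piece by an increasing diffeomorphism. It is called \emph{affine} (an AIET) if these diffeomorphisms are affine, and \emph{standard} (an IET) if they are translations. The \emph{rigidity} problem asks when two GIETs with the same combinatorics differ only by a smooth change of coordinates.

The model for this problem is M.~Herman's theorem on circle diffeomorphisms \cite{He}. For GIETs, two obstructions appear. One is the possible presence of wandering intervals, even for affine maps \cite{MMY10}. The other is the \emph{boundary}, an invariant of $C^1$ conjugacy built from the jumps of $\log Df$. When the boundary vanishes, smooth conjugacy to an IET was studied locally by S.~Marmi, P.~Moussa and J.-C.~Yoccoz \cite{MMY12} and by S.~Ghazouani \cite{Gh}, and globally in genus two by S.~Ghazouani and C.~Ulcigrai \cite{GU, GU2}.

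For non-zero boundary, K.~Cunha and D.~Smania \cite{CS} proved rigidity of circle maps with several breaks, bounded combinatorics and zero mean non-linearity. P.~Berk and F.~Trujillo \cite{BT} reached almost every combinatorial rotation number, in any genus, under a hypothesis on the renormalizations that they call the \emph{EC Condition}. More recently, N.~Goncharuk, I.~Gorbovickis and M.~Yampolsky \cite{GGY} described the smooth conjugacy classes of analytic GIETs of bounded type with small boundary. We know of no proof of the theorem of \cite{BT}, in its full generality, other than the original one.

\subsection{Description of results}

We give a new proof of the main result of \cite{BT}, stated below as Theorem \ref{thm:rigidity}. The original proof passes through an AIET that shadows the given map. Its slopes come from a pseudo-orbit of an accelerated cocycle, and its lengths are compared with those of the GIET by means of a twisted cocycle and the Hilbert metric. Wandering intervals are excluded by a theorem of F.~Trujillo and C.~Ulcigrai \cite{TU}, and a cohomological equation is solved by a version of the Gottschalk--Hedlund theorem. The semi-conjugacy is then shown to be Lipschitz, and finally $C^1$.

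Our proof compares the two maps directly, in two steps. First, the invariance of the boundary under renormalization shows that the renormalizations of $f$ and $g$ have exponentially close derivatives. Second, we send the base of each Rokhlin tower of $f$ affinely onto the corresponding base for $g$, and extend this map up the towers by the dynamics. One application of the chain rule controls the derivatives of the resulting homeomorphisms near the origin (Lemma \ref{lem:key}). That estimate gives the comparison of lengths, the convergence of the derivatives and the continuity of their limit. The exponential convergence of the two sequences of renormalizations to each other, on which the proof in \cite{BT} rests, comes out as a consequence.

Besides the elementary properties of Rauzy--Veech induction and of the boundary, we quote only Zorich's invariant measure, the Oseledets theorem, and Forni's theorem that the Kontsevich--Zorich exponents are non-zero. These also underlie \cite{BT}, where the last one enters through the description of the central space.

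Several ideas below are borrowed. Proposition \ref{prop:slopes} corresponds to \cite[Proposition 4.2]{BT}. There the boundary serves to identify the shadowing vectors of two maps, whereas here it also produces them. Condition (3) in Proposition \ref{prop:generic} is a form of the Bounded Central Condition of \cite{TU}, and we include its short proof. Lemma \ref{lem:key} uses the usual decomposition of an orbit into successive returns \cite{MMY05}. Lemma \ref{lem:ratios} is the classical minimum--maximum argument for products of stochastic matrices. It replaces the projective contraction used in \cite{CS, BT, Tr}, which goes back to proofs of unique ergodicity \cite{Ve}. The transport of jumps along half-orbits in the last step is modelled on \cite[\S 3]{MMY12}.

\subsection{Outline of the article}

Section \ref{sc:prelim} collects the background, and Section \ref{sc:results} states the results. In Section \ref{sc:main} we reduce them to two independent propositions, which are proved in Sections \ref{sc:slopes} and \ref{sc:conjugacy}.

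\section{Preliminaries}\label{sc:prelim}

\subsection{Notations}

Fix an alphabet $\A$ with $d\ge2$ letters and let $I=[0,1)$. A GIET of class $C^r$ is a bijection $f$ of $I$, together with a partition of $I$ into left-closed, right-open intervals $I_\alpha(f)$, $\alpha\in\A$, such that each branch $f|_{I_\alpha(f)}$ extends to an increasing $C^r$ diffeomorphism between closed intervals. Its permutation $\pi$ is assumed irreducible, and the endpoints of the partition are $0=u_0<\dots<u_d=1$. An IET is written $T=(\lambda,\pi)$, and ``almost every'' refers to the Lebesgue measure on length vectors $\lambda$.

The symbol $D$ denotes the right derivative. Vectors carry the maximum norm and matrices the associated operator norm. We say that $f$ and $g$ are \emph{$C^1$ conjugated} if $h\circ f=g\circ h$ for an increasing $C^1$ diffeomorphism $h$ of $[0,1]$ that maps each $I_\alpha(f)$ onto $I_\alpha(g)$.

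The \emph{combinatorial rotation number} $\gamma(f)$ is the path that $f$ follows in the Rauzy graph. It is defined for maps satisfying \emph{Keane's condition}
\begin{equation}\label{eq:keane}
f^k(u_i)\ne u_j\qquad\text{for all } k\ge1,\quad 0\le i<d,\quad 0<j<d;
\end{equation}
see \cite[\S 2]{MMY12}. Almost every IET satisfies \eqref{eq:keane}, and so does any GIET semi-conjugated to such an IET. When $\gamma(f)=\gamma(T)$ for some IET $T$, the Zorich induction $\cZ$ can be iterated indefinitely on $f$, and we write the following.

\begin{center}
\begin{tabular}{|>{\scshape\footnotesize}l|l|}\hline
Induction intervals & $I=I^0(f)\supset I^1(f)\supset\cdots$, all with left endpoint $0$\\\hline
Induced map & $f_n=\cZ^nf$, the first return map of $f$ to $I^n(f)$\\\hline
Renormalized map & $\tilde\cZ^nf$, the map $f_n$ rescaled linearly to $I$\\\hline
Bases and heights & $I^n_\alpha(f)=I_\alpha(f_n)$, on which $f_n=f^{q^n_\alpha}$\\\hline
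Floor with label $(n,\alpha,j)$ & $f^j(I^n_\alpha(f))$, where $0\le j<q^n_\alpha$\\\hline
Tower & $\cT^n_\alpha(f)=\bigcup_{0\le j<q^n_\alpha}f^j(I^n_\alpha(f))$\\\hline
Height cocycle $(n\le m)$ & $(Q_{n,m})_{\alpha\beta}=\#\{\text{floors of }\cT^m_\alpha(f)\text{ contained in }I^n_\beta(f)\}$\\\hline
\end{tabular}
\end{center}

We use three standard properties of the induction (see \cite{Yo}, \cite[\S 1.2]{MMY05} and \cite[\S 2]{MMY12}).
\begin{itemize}
\item[(T1)] The floors of level $n$ are intervals that partition $I$, and this partition is refined by that of level $n+1$.
\item[(T2)] The heights, the left-to-right order of the labelled floors of each level, and the inclusions between floors of different levels depend only on $\gamma(f)$.
\item[(T3)] The floors of $\cT^m_\alpha(f)$ contained in $I^n(f)$ are the intervals $f_n^i(I^m_\alpha(f))$ with $0\le i<\sum_\beta(Q_{n,m})_{\alpha\beta}$. In particular, $i<\|Q_{n,m}\|$. For fixed $n$ and large $m$, all entries of $Q_{n,m}$ are positive.
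\end{itemize}
Properties (T1) and (T2) hold because a Rauzy--Veech step cuts every floor of the winning tower in two, and stacks the right-hand subtower above or below the losing tower according to the type of the step.

\subsection{The boundary operator}

The permutation $\pi$ divides the endpoints $u_0,\dots,u_d$ into classes, one for each singularity of the associated translation surface. Let $\varphi:I\to\R$ be uniformly continuous on each $I_\alpha(f)$, and extend it by zero outside $I$. The vector $\fB(\varphi)$ has one coordinate for each class $s$, namely
\[
\fB_s(\varphi)=\sum_{u_i\in s}\big(\varphi(u_i^+)-\varphi(u_i^-)\big).
\]
Thus $\fB$ is linear and $|\fB(\varphi)|\le2d\|\varphi\|_\infty$. The \emph{boundary} of $f$ is $\cB(f)=\fB(\log Df)$.

We identify $v\in\R^\A$ with the function equal to $v_\alpha$ on the interval labelled $\alpha$. The restriction of $\fB$ to $\R^\A$ depends only on $\pi$, and its kernel is denoted by $\ker\fB$. The same definitions apply to each $f_n$. By \cite[Proposition 3.2]{MMY12}, the classes at different levels are canonically identified, and $\fB$ is unchanged when a function is replaced by its Birkhoff sums up to the first return to $I^n(f)$. In particular,
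\begin{equation}\label{eq:invariance}
\fB(\log Df_n)=\cB(f),\qquad \fB(Q_{0,n}v)=\fB(v)\qquad(n\ge0,\ v\in\R^\A).
\end{equation}

\subsection{A full-measure condition}

By \cite{Zo}, the map $\tilde\cZ$ acting on IETs preserves a probability measure equivalent to Lebesgue, for which $\log\|Q_{0,1}^{\pm1}\|$ is integrable. Call $\limsup_n\frac1n\log|Q_{0,n}v|$ the \emph{exponent} of $v$. Let $E^s(T)\subseteq E^{cs}(T)$ be the spaces of vectors with negative and with non-positive exponent, respectively.

Let $\tilde\cZ_{\mathrm{ext}}$ be the natural extension of $\tilde\cZ$. Its points over $T=(\lambda,\pi)$ are triples $\xi=(\tau,\lambda,\pi)$. Almost every $\xi$ is \emph{Oseledets generic}. Along the orbit of such a point there is a splitting $\R^\A=E^s\oplus E^c\oplus E^u$, equivariant under the cocycle, whose non-zero vectors have negative, zero and positive exponent, respectively. In particular,
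\begin{equation}\label{eq:splitting}
E^{cs}(T)=E^s(T)\oplus E^c(\xi).
\end{equation}
The restriction of the cocycle to $\ker\fB$ is the Kontsevich--Zorich cocycle \cite[\S\S 2.5--3.1]{MMY12}. By Forni's theorem \cite{Fo} (see also \cite{AV}), none of its Lyapunov exponents is zero.

\begin{proposition}\label{prop:generic}
Almost every IET $T$ has the following properties.
\begin{enumerate}
\item $\|Q_{n,n+1}\|\le e^{o(n)}$ and $\|Q_{0,n}|_{E^{cs}(T)}\|\le e^{o(n)}$.
\item $E^{cs}(T)\cap\ker\fB\subseteq E^s(T)$.
\item There are $K>0$ and pairs $n<m$, with $n$ arbitrarily large, such that $Q_{n,m}$ is positive, $\|Q_{n,m}\|\le K$ and $\|Q_{0,n}|_{E^{cs}(T)}\|\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first bound in (1) follows from integrability and the ergodic theorem, and the second from the definition of $E^{cs}(T)$. Property (2) is Forni's theorem.

For (3), let $G_k$ be the set of generic $\xi$ such that $|v|\le k|\fB(v)|$ for all $v\in E^c(\xi)$, and such that some matrix $Q_{0,p}(\xi)$ is positive with norm at most $k$. By (2), \eqref{eq:splitting} and (T3), the union $\bigcup_{k\ge1}G_k$ has full measure. By Poincar\'e recurrence, almost every $T$ has a generic lift $\xi$ whose forward orbit visits some $G_k$ infinitely often. If $n$ is the time of a visit, then some $Q_{n,m}$ is positive with norm at most $k$, and \eqref{eq:invariance} gives
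\[
|Q_{0,n}v|\le k|\fB(Q_{0,n}v)|=k|\fB(v)|\qquad\text{for } v\in E^c(\xi).
\]
Since $Q_{0,n}\to0$ on $E^s(T)$, property (3) follows from \eqref{eq:splitting}.
\end{proof}

\subsection{Exponential convergence of renormalizations}

Let $\Xi_\alpha(f)$ be the branch $f|_{I_\alpha(f)}$, with its domain and range rescaled to $[0,1]$ by increasing affine maps. The \emph{average log-slope} of $f$ is the vector $L(f)$ with coordinates $\log\big(|f(I_\alpha(f))|/|I_\alpha(f)|\big)$. The distance $d_{C^1}(f,g)$ between two GIETs with the same permutation is the maximum over $\alpha\in\A$ of
\[
\|\Xi_\alpha(f)-\Xi_\alpha(g)\|_{C^1}+\big||I_\alpha(f)|-|I_\alpha(g)|\big|+\big||f(I_\alpha(f))|-|g(I_\alpha(g))|\big|.
\]

\begin{definition}[EC Condition, \cite{BT}]\label{def:EC}
A GIET $f$ with $\gamma(f)=\gamma(T)$ satisfies the \emph{EC Condition} if there are an Oseledets generic point $\xi$ over $T$ and $0<c<1$ such that
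\[
\max_{\alpha\in\A}\|\Xi_\alpha(f_n)-\mathrm{Id}\|_{C^1}=O(c^n),\qquad |L^s(f_n)|+|L^u(f_n)|=O(c^n).
\]
Here $L^s(f_n)$, $L^c(f_n)$ and $L^u(f_n)$ are the components of $L(f_n)$ in the splitting at $\tilde\cZ^n_{\mathrm{ext}}(\xi)$.
\end{definition}

The point $\xi$ may depend on $f$, and it need not be the lift used to prove Proposition \ref{prop:generic}.

\section{Statements of the results}\label{sc:results}

\begin{theorem}[Rigidity]\label{thm:rigidity}
For almost every IET $T$ the following holds. Let $f$ and $g$ be GIETs of class $C^1$ that satisfy the EC Condition, with
\[
\gamma(f)=\gamma(T)=\gamma(g),\qquad \cB(f)=\cB(g).
\]
Then $f$ and $g$ are $C^1$ conjugated. Moreover, $d_{C^1}(\tilde\cZ^nf,\tilde\cZ^ng)=O(c^n)$ for some $0<c<1$.
\end{theorem}

This contains \cite[Theorem 3.1]{BT}, where the maps are further assumed to be of class $C^3$ with zero mean non-linearity. The affine shadowing and linearization theorems \cite[Theorems 3.2 and 3.3]{BT} become a special case.

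\begin{corollary}[Linearization]\label{cor:affine}
For almost every $T$, and for $f$ as in Theorem \ref{thm:rigidity}, there exists $\omega\in E^{cs}(T)$ with $\fB(\omega)=\cB(f)$. For any such $\omega$, the conclusions of the theorem hold for $f$ and every AIET $S$ with $\gamma(S)=\gamma(T)$ and $L(S)=\omega$.
\end{corollary}

The permutation $\pi$ is of \emph{rotation type} if it shifts the intervals cyclically. GIETs with such a permutation are homeomorphisms of $\R/\Z$.

\begin{corollary}\label{cor:circle}
In Theorem \ref{thm:rigidity}, suppose that $\pi$ is of rotation type, and that $\log Df$ has the same jump at $f^{-1}(0)$ as $\log Dg$ has at $g^{-1}(0)$. Then the conjugacy is a $C^1$ diffeomorphism of the circle.
\end{corollary}

For the circle maps of \cite[Theorem 3.4]{BT} both jumps vanish. The EC Condition for those maps is taken in \cite{BT} from \cite{GU}, and we do not reprove it.

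\section{Proof of the main results}\label{sc:main}

\subsection{Proof of Theorem \ref{thm:rigidity}}

We need two propositions. The first describes the derivatives of the induced maps.

\begin{proposition}\label{prop:slopes}
Let $T$ be as in Proposition \ref{prop:generic}, and let $f$ be a $C^1$ GIET with $\gamma(f)=\gamma(T)$ that satisfies the EC Condition. Then there are $\omega_f\in E^{cs}(T)$ and $0<c<1$ such that
\[
\fB(\omega_f)=\cB(f),\qquad \|\log Df_n-Q_{0,n}\omega_f\|_\infty=O(c^n).
\]
\end{proposition}

The second is a criterion for smooth conjugacy that involves no ergodic theory.

\begin{proposition}\label{prop:criterion}
Let $f$ and $g$ be $C^1$ GIETs with $\gamma(f)=\gamma(g)=\gamma(T)$ for some IET $T$, and set
\[
\delta_n=\max_{\alpha\in\A}\ \sup_{x\in I^n_\alpha(f),\ y\in I^n_\alpha(g)}|\log Df_n(x)-\log Dg_n(y)|,\qquad
\eps_n=\sum_{k\ge n}\|Q_{k,k+1}\|\,\delta_k.
\]
Assume that
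\begin{itemize}
\item[(a)] $\eps_0<\infty$;
\item[(b)] there are $K>0$ and pairs $n<m$, with $n$ arbitrarily large, such that $Q_{n,m}$ is positive, $\|Q_{n,m}\|\le K$ and $\|\log Df_n\|_\infty\le K$.
\end{itemize}
Then $f$ and $g$ are $C^1$ conjugated by a map $h$ satisfying $|\log Dh-\log Dh(0)|\le\eps_n$ on $I^n(f)$, for every $n\geq0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Let $T$ satisfy properties (1)--(3) of Proposition \ref{prop:generic}, and take $\omega_f$ and $\omega_g$ from Proposition \ref{prop:slopes}. Since $\cB(f)=\cB(g)$, property (2) gives $\omega_f-\omega_g\in E^s(T)$. Hence all three terms on the right of
\[
\delta_n\le\|\log Df_n-Q_{0,n}\omega_f\|_\infty+|Q_{0,n}(\omega_f-\omega_g)|+\|\log Dg_n-Q_{0,n}\omega_g\|_\infty
\]
decay exponentially. By (1), $\eps_n$ is finite and decays exponentially, so (a) holds. At the times given by (3) we have $\|\log Df_n\|_\infty\le K|\omega_f|+O(1)$, so (b) holds with a larger $K$. Proposition \ref{prop:criterion} now provides the conjugacy $h$.

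The bound on $Dh$ shows that $h$ changes the relative length of any subinterval of $I^n(f)$ by a factor between $e^{-2\eps_n}$ and $e^{2\eps_n}$. So the two length terms in $d_{C^1}(\tilde\cZ^nf,\tilde\cZ^ng)$ are $O(\eps_n)$. The remaining term is exponentially small by the EC Condition.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:affine}]
One such vector is $\omega_f$. Given $S$, the branches of $S_n$ are affine and $L(S_n)=Q_{0,n}\omega$. For any generic $\xi$ over $T$, this vector has no unstable component, and its stable component decays exponentially. Thus $S$ satisfies the EC Condition, and $\cB(S)=\fB(\omega)=\cB(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:circle}]
The right and left limits of $f$ at $f^{-1}(0)$ are $0$ and $1$. Taking the jump at this point in $\log Dh\circ f-\log Dh=\log Dg\circ h-\log Df$ gives $Dh(0)=Dh(1)$.
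\end{proof}

\section{Existence of a shadowing vector}\label{sc:slopes}

\begin{proof}[Proof of Proposition \ref{prop:slopes}]
Let $\xi$ and $c$ be as in Definition \ref{def:EC}. Up to an affine change of variable, the derivative of $\Xi_\alpha(f_n)$ is $e^{-L_\alpha(f_n)}Df_n|_{I^n_\alpha(f)}$. Hence $\|\log Df_n-L(f_n)\|_\infty=O(c^n)$. By equivariance, $L^c(f_n)=Q_{0,n}v_n$ for some $v_n\in E^c(\xi)$. The other two components of $L(f_n)$ are $O(c^n)$, so
\begin{equation}\label{eq:vn}
\|\log Df_n-Q_{0,n}v_n\|_\infty=O(c^n).
\end{equation}
Applying $\fB$ and using \eqref{eq:invariance}, we get $|\cB(f)-\fB(v_n)|=O(c^n)$.

By \eqref{eq:splitting} and Proposition \ref{prop:generic}(2), $\fB$ is injective on the finite-dimensional space $E^c(\xi)$. Therefore $v_n$ converges to a vector $\omega_f\in E^c(\xi)$ with $\fB(\omega_f)=\cB(f)$, and $|v_n-\omega_f|=O(c^n)$. By Proposition \ref{prop:generic}(1), $|Q_{0,n}(v_n-\omega_f)|\le e^{o(n)}c^n$. Together with \eqref{eq:vn}, this proves the claim with any constant in $(c,1)$.
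\end{proof}

\section{Construction and smoothness of the conjugacy map}\label{sc:conjugacy}

In this section, $f$ and $g$ are as in Proposition \ref{prop:criterion}. Note that $\eps_n\to0$ by (a). We abbreviate $I^n(f)$, $I^n_\alpha(f)$ and $\cT^n_\alpha(f)$ to $I^n$, $I^n_\alpha$ and $\cT^n_\alpha$.

\subsection{Matching the towers}

Let $A^m_\alpha:I^m_\alpha\to I^m_\alpha(g)$ be the increasing affine bijection, and let $\rho^m_\alpha=|I^m_\alpha(g)|/|I^m_\alpha|$ be its slope. Define
\[
h_m=g^j\circ A^m_\alpha\circ f^{-j}\quad\text{on } f^j(I^m_\alpha),\qquad \alpha\in\A,\quad 0\le j<q^m_\alpha.
\]
By (T1) and (T2), $h_m$ is an increasing, piecewise $C^1$ homeomorphism of $I$. It maps each floor of $f$ of level $n\le m$ onto the floor of $g$ with the same label. By construction, it conjugates $f$ to $g$ away from the top floors:
\begin{equation}\label{eq:partial}
h_m(f(x))=g(h_m(x))\qquad\text{whenever } f(x)\notin I^m.
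\end{equation}
The set of such $x$ is a finite union of left-closed, right-open intervals, so we may take right derivatives in \eqref{eq:partial} and in its iterates.

\begin{lemma}\label{lem:key}
If $n\le m$ and $x\in I^n\cap\cT^m_\alpha$, then $|\log Dh_m(x)-\log\rho^m_\alpha|\le\eps_n$.
\end{lemma}

\begin{proof}
We use downward induction on $n$. If $n=m$, then $x\in I^m_\alpha$ and the left-hand side is zero.

Let $n<m$, and write $x=f_n^i(y)$ with $y\in I^{n+1}$ and $i\ge0$ minimal. By (T3), $i<\|Q_{n,n+1}\|$. After its starting point, the $f$-orbit from $y$ to $x$ stays outside $I^{n+1}\supseteq I^m$. Hence $y\in\cT^m_\alpha$, and \eqref{eq:partial} gives $h_m\circ f_n=g_n\circ h_m$ at each point $z=f_n^l(y)$ with $0\le l<i$. Since $z$ and $h_m(z)$ lie in bases of level $n$ with the same letter, the chain rule yields
\[
|\log Dh_m(f_n(z))-\log Dh_m(z)|=|\log Dg_n(h_m(z))-\log Df_n(z)|\le\delta_n.
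\]
Summing over $l$ and applying the induction hypothesis to $y$, we obtain the bound $\|Q_{n,n+1}\|\delta_n+\eps_{n+1}=\eps_n$.
\end{proof}

\begin{lemma}\label{lem:ratios}
There is $\rho\in(0,\infty)$ such that $\rho^n_\alpha\to\rho$ for every $\alpha\in\A$. Moreover, $|I^n|\to0$.
\end{lemma}

\begin{proof}
For $n\le m$, let $p_{\beta\alpha}=|I^n_\beta\cap\cT^m_\alpha|/|I^n_\beta|$, so that $\sum_\alpha p_{\beta\alpha}=1$. The mean of $Dh_m$ over $I^n_\beta$ is $\rho^n_\beta$. Hence Lemma \ref{lem:key} gives
\begin{equation}\label{eq:average}
e^{-\eps_n}\rho^n_\beta\le\sum_{\alpha\in\A}p_{\beta\alpha}\,\rho^m_\alpha\le e^{\eps_n}\rho^n_\beta.
\end{equation}
Put $a_n=\min_\alpha\rho^n_\alpha$ and $b_n=\max_\alpha\rho^n_\alpha$. By \eqref{eq:average}, $a_m\le e^{\eps_n}a_n$ and $b_m\ge e^{-\eps_n}b_n$ for all $m\ge n$. As $\eps_n\to0$, it follows that $a_n\to a\in[0,\infty)$ and $b_n\to b\in(0,\infty]$. For the first assertion it suffices to show that $b\le a$.

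Take $n<m$ as in (b), and let $C=Ke^{K^2}$. By (T3), the set $I^n_\beta\cap\cT^m_\alpha$ consists of at least one and at most $K$ intervals $f_n^i(I^m_\alpha)$, with $i<K$. Its measure is therefore within a factor $C$ of $|I^m_\alpha|$. Summing over $\alpha$, we see that $|I^n_\beta|$ is within a factor $C$ of $|I^m|$. Consequently $p_{\beta\alpha}\ge C^{-4}p_{\beta'\alpha}$ for all letters $\alpha,\beta,\beta'$. Choose $\beta$ and $\beta'$ with $\rho^n_\beta=a_n$ and $\rho^n_{\beta'}=b_n$. By \eqref{eq:average},
\begin{align*}
e^{\eps_n}a_n-a_m&\ge\sum_\alpha p_{\beta\alpha}(\rho^m_\alpha-a_m)\\
&\ge C^{-4}\sum_\alpha p_{\beta'\alpha}(\rho^m_\alpha-a_m)\ge C^{-4}\big(e^{-\eps_n}b_n-a_m\big).
\end{align*}
Letting $n\to\infty$ along these pairs gives $0\ge b-a$.

For the same pairs, every return time of $f_n$ to $I^m$ is at least $d\ge2$. So $f_n(I^m)$ is disjoint from $I^m$, and $|I^n|\ge(1+e^{-K})|I^m|$. The decreasing sequence $|I^n|$ must then tend to zero.
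\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}

\begin{proof}
The two lemmas give, for every $n\ge0$,
\begin{equation}\label{eq:base}
\limsup_{m\to\infty}\ \sup_{I^n}|\log Dh_m-\log\rho|\le\eps_n.
\end{equation}

\smallskip\noindent\emph{The conjugacy.}
By \eqref{eq:base} with $n=0$, the maps $h_m$ are uniformly bi-Lipschitz. From now on, let $m$ run through a subsequence along which they converge uniformly. The limit $h$ is an increasing homeomorphism that maps each floor of $f$ onto the floor of $g$ with the same label.

If $f(x)\ne0$, then \eqref{eq:partial} holds at $x$ for all large $m$, because $|I^m|\to0$. The points $h_m(x)$ and $h(x)$ lie in the same interval $I_\alpha(g)$, so we may pass to the limit and obtain $h(f(x))=g(h(x))$. By right continuity, this also holds at $f^{-1}(0)$.

\smallskip\noindent\emph{Convergence of the derivatives.}
Fix a floor $f^j(I^n_\beta)$. For $y\in I^n_\beta$ and $m\ge n$, equation \eqref{eq:partial} gives $h_m(f^j(y))=g^j(h_m(y))$. Hence
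\[
\log Dh_m(f^j(y))=\log Dh_m(y)+\log Dg^j(h_m(y))-\log Df^j(y).
\]
The first term on the right is controlled by \eqref{eq:base}. The second converges uniformly in $y$, because $\log Dg^j$ is uniformly continuous on $I^n_\beta(g)$. The third does not depend on $m$. Since finitely many floors of level $n$ cover $I$, we obtain
\[
\limsup_{m,m'\to\infty}\|\log Dh_m-\log Dh_{m'}\|_\infty\le2\eps_n.
\]
As $n$ is arbitrary, $\log Dh_m$ converges uniformly to a function $\psi$. Like each $\log Dh_m$, this function is right-continuous on $[0,1)$ and has finite left limits on $(0,1]$. We have $h(x)=\int_0^xe^\psi$, so $Dh=e^\psi$. By \eqref{eq:base},
\begin{equation}\label{eq:psi}
|\psi-\log\rho|\le\eps_n\quad\text{on } I^n.
\end{equation}

\smallskip\noindent\emph{Continuity of the derivative.}
For $0<x<1$, let $J(x)=\psi(x)-\psi(x^-)$. Differentiating the conjugacy equation gives
\[
\psi\circ f-\psi=\log Dg\circ h-\log Df.
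\]
At any point $x$ outside $U=\{u_0,\dots,u_{d-1}\}$, the right-hand side is continuous and $f$ is an increasing local homeomorphism. So $J(f(x))=J(x)$ for $x\notin U$.

Fix $x\in(0,1)$. One of the half-orbits $\{f^k(x)\}_{k\ge0}$ and $\{f^{-k}(x)\}_{k\ge1}$ avoids $U$. Indeed, suppose that the forward one meets $U$. Its first point in $U$ is not $0$, because $x\ne0$ and $f^{-1}(0)\in U$. Keane's condition \eqref{eq:keane} then prevents the backward one from meeting $U$.

Along a half-orbit that avoids $U$, the function $J$ is constantly equal to $J(x)$. By (T1), this half-orbit enters $I^n\setminus\{0\}$ for every $n$, and there $|J|\le2\eps_n$ by \eqref{eq:psi}. Hence $J(x)=0$.

Thus $\psi$ extends continuously to $[0,1]$, and $h$ is a $C^1$ diffeomorphism. Finally, \eqref{eq:psi} forces $\psi(0)=\log\rho$, so it is the required bound on $Dh$.
\end{proof}

\end{document}
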